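\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\oB}{\overline{B}}

\title{A Sharp Reifenberg Parametrization Theorem for Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Edelen, Naber and Valtorta proved that a measure on the unit ball whose Jones square function is at most $M$ is carried, up to mass $cM$, by a $k$-rectifiable set of bounded Hausdorff measure. We show that, up to mass $c(k)M/\eps^2$, it is carried by a single $(1+\eps)$-Lipschitz image of the unit $k$-disk. Up to mass $c(k)M$, it is carried by a set whose Hausdorff measure does not exceed that of the disk. No flatness, density or finiteness is assumed, and the ambient space may be a Hilbert space. Examples show that the dependence on $\eps$ is optimal, and that for $k\geq2$ the map cannot be taken bi-Lipschitz.
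\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Reifenberg's disk theorem \cite{R} produces a map: a closed set which is close to a $k$-plane in Hausdorff distance, at every point and scale, is locally a bi-H\"older image of a disk. Toro \cite{To} and David--Toro \cite{DT} showed that the map is bi-Lipschitz when the errors are square summable over scales. Holes are permitted in \cite{DT}, provided the approximating planes are assumed to vary slowly.

For a general measure one has only one-sided information, recorded by the $L^2$ version of Jones' $\beta$-numbers \cite{J,DS}. Let $H$ be a separable real Hilbert space of dimension greater than $k\geq 1$, for instance $\R^n$. For a Borel measure $\mu$ on $H$ set
\begin{equation}\label{eq:beta}
\beta_\mu(x,r)^2=\inf_V\ r^{-k-2}\int_{B_r(x)}\dist(z,V)^2\,d\mu(z),\qquad
J_\mu(x)=\int_0^\infty\beta_\mu(x,r)^2\,\frac{dr}{r},
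\end{equation}
where $V$ runs over affine $k$-planes. Under density assumptions, finiteness of $J_\mu$ characterizes rectifiability, by Azzam--Tolsa \cite{AT} and Tolsa \cite{T1}. Following Naber--Valtorta \cite{NV}, Edelen, Naber and Valtorta \cite{ENV} obtained an effective theorem with no density assumption. If $\mu$ lives on the unit ball of $\R^n$ and $\mu\{J_\mu>M\}\leq\Gamma$, they find a closed $k$-rectifiable set $\cK$ with
\[
\haus^k(\cK\cap B_r(x))\leq c(n)r^k\quad\text{for all balls},\qquad \mu(\R^n\setminus\cK)\leq c(n)M+\Gamma .
\]
They later proved packing and measure estimates in Hilbert space with constants depending only on $k$, and treated Banach spaces \cite{ENV2}. Related results and other proofs are in \cite{Mi,T2,N}, and a parabolic version has been announced by Koirala \cite{Ko}.

In these theorems Reifenberg's map has disappeared. The set $\cK$ is assembled from countably many Lipschitz pieces, and its size is known up to a multiplicative constant. We show that the map can be recovered, with Lipschitz constant as close to $1$ as we like. Write $\oB^k_R$ for the closed disk of radius $R$ in $\R^k$, and $\omega_k=\haus^k(\oB^k_1)$. The following is a special case of our main result, Theorem \ref{thm:main}.

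\begin{theorem}\label{thm:intro1}
Let $\mu$ be a Borel measure supported in $\oB_1\subset H$, let $M>0$, and suppose $\mu\{J_\mu>M\}\leq\Gamma$. For every $\eps\in(0,1]$ there are a $(1+\eps)$-Lipschitz map $f:\oB^k_1\to H$ and a compact set $\cK\subset f(\oB^k_1)$ such that
\begin{equation}\label{eq:intro1}
\mu(H\setminus\cK)\leq c(k)\frac{M}{\eps^2}+\Gamma .
\end{equation}
Moreover, for every ball, $\cK\cap\oB_R(q)$ lies in a $(1+\eps)$-Lipschitz image of $\oB^k_R$.
\end{theorem}

The term $M/\eps^2$ is optimal, up to the value of $c(k)$, for every $k$ and every $\eps\in(0,1]$ (Example \ref{ex:atoms}). One would naturally like $f$ to be bi-Lipschitz, as in \cite{To,DT}. For $k\geq2$ this is impossible, even if one allows an arbitrary fixed bi-Lipschitz constant and an arbitrary fixed multiple of $M$ in \eqref{eq:intro1} (Example \ref{ex:mobius}).

If we ask only for a bound on the area of $\cK$, we can take $\eps=0$ at no cost.

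\begin{theorem}\label{thm:intro2}
Under the hypotheses of Theorem \ref{thm:intro1} there is a $k$-rectifiable Borel set $\cK$ with
\[
\haus^k(\cK)\leq\omega_k,\qquad \mu(H\setminus\cK)\leq c(k)M+\Gamma .
\]
\end{theorem}

The flat disk shows that $\omega_k$ cannot be lowered. Theorem \ref{thm:intro2} rests on a sharp mass bound, Theorem \ref{thm:mass}, which for sets reads as follows: every Borel set $A\subset\oB_1$ satisfies
\begin{equation}\label{eq:sets}
\haus^k(A)\leq\omega_k+c(k)\int_A\int_0^\infty\beta_{\haus^k\llcorner A}(x,r)^2\,\frac{dr}{r}\,d\haus^k(x).
\end{equation}
The rectifiable-Reifenberg theorem of \cite{NV} gives the bound $(1+\eps)\omega_k$ under a smallness assumption on every ball. Inequalities of traveling salesman type for sets of higher dimension, with other $\beta$-numbers and a multiplicative constant on the leading term, are due to Azzam--Schul \cite{AS} and Hyde \cite{Hy}. For Jordan arcs, an inequality with the exact leading term was proved by Bishop \cite{Bi}, and extended to Hilbert space by Krandel \cite{Kr}.

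Other sufficient conditions for a set to lie in one Lipschitz image of a cube were found by Badger--Schul \cite{BS} and Balka--Keleti \cite{BK}. They are conditions on covering numbers, and concern sets of zero $\haus^k$-measure.

\section{Main Theorems}\label{sec:main}

We work in the generality of \cite{ENV}, where the $\beta$-numbers are not required to be controlled on balls of small mass, or below a radius which varies with the point. Measures need not be finite or $\sigma$-finite, and are extended to all sets as outer measures. The symbol $c(k)$ denotes a large constant depending only on $k$, which may change from line to line.

\begin{definition}
For $\tau\geq0$, let $\beta_{\mu,\tau}(x,r)=\beta_\mu(x,r)$ if $\mu(B_r(x))>\tau r^k$, and $\beta_{\mu,\tau}(x,r)=0$ otherwise.
\end{definition}

\begin{definition}
A \emph{covering pair} for $\mu$ is a set $\cC\subset\oB_1$ with $\mu(H\setminus\cC)=0$, together with radii $r_x\in[0,2]$, $x\in\cC$. For $\cC'\subset\cC$ we write $B_{r_x}(\cC')=\cC'\cup\bigcup_{x\in\cC'}B_{r_x}(x)$.
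\end{definition}

\subsection{Main theorem}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $M>0$, $0\leq\tau\leq M$ and $\eps\in(0,1]$. Let $\mu$ be a Borel measure on $H$ with a covering pair $(\cC,r_x)$, and suppose
\begin{equation}\label{eq:hyp}
\mu\Big\{x\in\cC:\int_{r_x}^\infty\beta_{\mu,\tau}(x,r)^2\,\frac{dr}{r}>M\Big\}\leq\Gamma .
\end{equation}
Then there is a set $\cC'\subset\cC$ with the following properties.
\begin{enumerate}
\item[A)] Parametrization at all scales: for every ball $\oB_R(q)$ there is a $(1+\eps)$-Lipschitz map $f:\oB^k_R\to H$ whose image contains $\overline{\cC'}\cap\oB_R(q)$.
\item[B)] Measure control: $\mu\big(H\setminus B_{r_x}(\cC')\big)\leq c(k)M\eps^{-2}+\Gamma$.
\item[C)] Noncollapsing: $\mu(B_r(x))\geq M\eps^{-2}r^k$ for $x\in\cC'$ and $r_x\leq r\leq2$.
\item[D)] Packing: for every ball $\oB_R(q)$,
\[
\haus^k\big(\overline{\cC'}\cap\oB_R(q)\big)\leq(1+\eps)^k\omega_kR^k,\qquad
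\sum_{x\in\cC'\cap\oB_R(q),\ r_x\leq2R}r_x^k\leq(12R)^k .
\]
\end{enumerate}
\end{theorem}

Theorem \ref{thm:intro1} is the case $\tau=0$, $r_x\equiv0$, with $\cK=\overline{\cC'}$.

\begin{remark}
By A), $\overline{\cC'}$ is rectifiable and is covered by $c(k)r^{-k}$ balls of radius $r$, for each $r\leq 1$. So the case $\eps=1$ already contains the packing, Minkowski, measure, noncollapsing and rectifiability conclusions of the Main Theorem of \cite{ENV}.

In \cite{ENV} one has $H=\R^n$ and $r_x\leq1$, and the integral in \eqref{eq:hyp} ends at $2$. To pass to our normalization, restrict $\mu$ to each of $c(n)$ closed balls of radius $1/2$ covering $\oB_1$. For such a restriction, and $x$ in the ball, $r^{k+2}\beta(x,r)^2$ is nonincreasing for $r>1$. Hence $\int_2^\infty\beta^2\,dr/r\leq\int_1^2\beta^2\,dr/r$, and Theorem \ref{thm:main} applies after rescaling. In the same way, $\infty$ can be replaced by $4$ in \eqref{eq:hyp}. For the sharp form of A) some room beyond the diameter is needed: in Example \ref{ex:atoms} with $k=1$, the integral over $(0,2)$ is only $O(mh^4)$ at the atoms.
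\end{remark}

\subsection{Sharp mass bounds}

\begin{theorem}\label{thm:mass}
Let $\nu$ be a Borel measure supported in $\oB_1$, with $\nu\leq\haus^k$. Then
\[
\nu(H)\leq\omega_k+c(k)\int J_\nu\,d\nu\qquad\text{and}\qquad \nu(H)\leq\omega_k+c(k)\|J_\nu\|_{L^\infty(\nu)} .
\]
\end{theorem}

Taking $\nu=\haus^k\llcorner A$ gives \eqref{eq:sets}.

\subsection{Outline of proof}

In Section \ref{sec:stop} we show that, after discarding mass $cM/\eps^2$, the measure lies on a graph of slope $\eps$, except inside a family of balls with small $k$-dimensional content. The ingredients here are known. We use the dichotomy between good and bad balls from \cite{ENV,ENV2}, the stopping condition on angles from the corona decomposition of David and Semmes \cite{DS}, and a discrete form of Dorronsoro's estimate \cite{Do}.

In Section \ref{sec:finish} we repeat this inside the exceptional balls, halving $\eps$ each time. The discarded mass per unit content grows by a factor $4$ in each generation, but we can make the content drop by a factor $8$. What survives is a \emph{layered} set: it is a graph in each of a sequence of ranges of scales, and the slopes are summable. The planes of different generations, or of neighboring balls, may be far apart.

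The main new step, in Section \ref{sec:unfold}, is to map a layered set into a disk without decreasing any distance by more than a factor $1-c\eps$. The inverse map then extends by Kirszbraun's theorem. We proceed from small balls to large ones. In a ball of radius $r$ we rotate the pieces that are already flat into one plane, and then shrink the contents of the ball by a factor $1-\Lambda\eps$. The rotations tear the set, but they move points in normal directions, so the resulting error in \emph{squared} distances is only $O(\Lambda\eps^2r^2)$. Shrinking opens a gap along the boundary of the ball, which gains about $\Lambda^2\eps^2r^2$. For large $\Lambda$ the gain pays for the error. The shrinking map is the identity plus the gradient of a semiconvex function; opening gaps in this way was suggested by the use of proximal maps in \cite{G}.

The sharp mass bounds are proved in Section \ref{sec:mass}, by returning to the construction of Section \ref{sec:stop}.

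\section{Examples}

\subsection{Sharpness of the measure estimate}

\begin{example}\label{ex:atoms}
For each $\eps\in(0,1]$ there is a measure on $\oB_1$ with $J_\mu\leq M$, such that every $(1+\eps)$-Lipschitz image of $\oB^k_1$ misses mass at least $M/(c(k)\eps^2)$.

If $\eps\geq1/c(k)$, take $M/c(k)$ times Lebesgue measure on a $(k+1)$-dimensional unit ball. For small $\eps$ we use $k+2$ atoms, in the spirit of a three-point example of Bishop \cite{Bi}. Let $v_0,\dots,v_k\in\R^k\subset H$ be unit vectors with $\langle v_i,v_j\rangle=-1/k$ for $i\neq j$, and let $e$ be a unit vector normal to $\R^k$. Put mass $m$ at each of
\[
p_\pm=\sqrt{1-h^2}\,v_0\pm he,\qquad v_1,\dots,v_k .
\]
A ball has $\beta_\mu=0$ unless it contains all $k+2$ atoms, in which case its radius is at least $1/2$. Thus $J_\mu\leq c(k)mh^2$.

Suppose a $(1+\eps)$-Lipschitz map sends $q_\pm,q_1,\dots,q_k\in\oB^k_1$ to the atoms. Let $\gamma=\eps+h^2$, and let $q_0$ be either of $q_\pm$. Then $|q_i-q_j|^2\geq2+2/k-O(\gamma)$ for $i\ne j$, while
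\[
\sum_{i<j}|q_i-q_j|^2\leq(k+1)\sum_i|q_i|^2\leq(k+1)^2=\binom{k+1}{2}\Big(2+\frac2k\Big).
\]
All these inequalities are therefore equalities up to $O(\gamma)$, so that $\langle q_i,q_j\rangle=\langle v_i,v_j\rangle+O(\gamma)$ for all $i,j$. For small $\gamma$, the vectors $q_1,\dots,q_k$ are a uniformly independent basis of $\R^k$, and $\langle q_+-q_-,q_j\rangle=O(\gamma)$ for $j\geq1$. Hence $h\leq|q_+-q_-|\leq C(\eps+h^2)$ with $C=C(k)$. This is false when $h=2C\eps$ and $\eps$ is small. So an atom is missed, and we may take $m=M/(c(k)\eps^2)$.
\end{example}

\subsection{Failure of bi-Lipschitz parametrization}

Twisted bands obstruct the parametrization of sets with holes \cite[Counterexample 12.4]{DT}. For a measure, one band is not enough, since it can be cut at a cost comparable to $M$. However, many bands can be used without increasing $M$.

\begin{example}\label{ex:mobius}
Let $k\geq2$. For every integer $N$ there is a finite measure on $\oB_1\subset\R^{k+1}$, with $J_\mu\leq c(k)$ on its support, such that
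\begin{equation}\label{eq:mobius}
\mu(\R^{k+1}\setminus F)\geq \frac{N}{c(k)L^{2k}}
\end{equation}
whenever $F$ admits an $L$-bi-Lipschitz embedding in $\R^k$.

Take $N$ disjoint smooth simple closed curves $\gamma_i$ in the disk of radius $1/2$ in $\R^2$. Parametrize them by arclength $s\in[0,l_i]$, and arrange that each is a straight segment for $0\leq s\leq1/2$. Let $n_i$ be the unit normal. Fix a smooth function $\alpha$ with $\alpha=0$ for $s\leq1/8$ and $\alpha=\pi$ for $s\geq3/8$. Define
\[
\Phi_i(s,v,y)=\big(\gamma_i(s)+v\cos\alpha(s)\,n_i(s),\ v\sin\alpha(s),\ y\big)\in\R^2\times\R\times\R^{k-2}
\]
for $|v|\leq w$ and $|y|\leq1/2$. This extends smoothly to all $s$ by $\Phi_i(s+l_i,v,y)=\Phi_i(s,-v,y)$. Let $\mu$ be $w^{-2}\haus^k$ restricted to the union of the $N$ bands, where $w$ is small depending on the curves.

Let $x$ be in the support, and let $r\leq r_0$, where $r_0$ depends only on the curves. If $B_r(x)$ misses the twisted parts, then $\beta_\mu(x,r)=0$. Otherwise it meets only the straight part of one band, which in $B_r(x)$ is within $c(k)r\min(r,w)$ of its tangent plane at $x$. So $\beta_\mu(x,r)^2\leq c(k)\min(r^2/w^2,w/r)$. The radii $r\geq r_0$ contribute at most $r_0^{-k-2}w^2\mu(\R^{k+1})$ to $J_\mu(x)$, and this tends to $0$ with $w$. Thus $J_\mu(x)\leq c(k)$.

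Let $g:F\to\R^k$ be $L$-bi-Lipschitz, and extend it to an $L$-Lipschitz map on $\R^{k+1}$. Fix $i$ and $|y_0|\leq1/4$. We claim that the tube $T=\Phi_i\{|(v,y-y_0)|\leq w/2\}$ contains a point at distance at least $w/(10L^2)$ from $F$. If not, then $g(p)\neq g(q)$ whenever $p,q\in T$ and $|p-q|\geq w/2$. Hence
\[
G_s(\zeta)=g\circ\Phi_i\big((s,0,y_0)+\tfrac w2\zeta\big)-g\circ\Phi_i\big((s,0,y_0)-\tfrac w2\zeta\big),\qquad\zeta\in S^{k-1},
\]
never vanishes. The map $G_s/|G_s|$ is odd, so its degree is odd by Borsuk's theorem, and the degree does not depend on $s$. But $G_{l_i}$ is $G_0$ composed with a reflection. This contradiction proves the claim.

Each tube thus yields a ball which is disjoint from $F$ and has mass at least $w^{k-2}/(c(k)L^{2k})$. Letting $y_0$ run over a maximal $2w$-separated set, and $i$ over $1,\dots,N$, we obtain \eqref{eq:mobius}.
\end{example}

\section{Preliminaries}

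\subsection{Definitions and notation}

Balls $B_r(x)$ are open. For an affine plane $V$, we write $\pi_V$ for the nearest point projection onto $V$, $P_V$ for its linear part, and $P_V^\perp=I-P_V$. To apply a statement \emph{at scale} $\oB_R(q)$ means to apply it to the measure $A\mapsto R^{-k}\mu(q+RA)$; the numbers $\beta_{\mu,\tau}$ are invariant under this rescaling. They do not increase when $\mu$ is replaced by a smaller measure.

If a ball has positive mass and the infimum in \eqref{eq:beta} is finite, then it is attained. Indeed, along a minimizing sequence of planes one takes weak limits of the point nearest to $x$ and of an orthonormal frame, and applies Fatou's lemma.

We use Kirszbraun's theorem, that a Lipschitz map from a subset of a Hilbert space to a Hilbert space extends with the same constant. We also use the $5r$-covering lemma, and the area formula for Lipschitz maps from $\R^k$ to $H$ (see \cite{Ki} if $\dim H=\infty$).

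\subsection{A basic lemma}

One plane can be carried isometrically to another by two normal displacements.

\begin{lemma}\label{lem:rotate}
Let $L',L$ be $k$-dimensional subspaces. There is a linear isometry $U:L'\to L$ such that for every $v\in L'$ we can write
\[
Uv=P_L(v+\xi'),\qquad\text{with}\quad \xi'\perp L',\quad|\xi'|\leq|P_L^\perp v| .
\]
\end{lemma}

\begin{proof}
The singular value decomposition gives orthonormal bases $e_i'$ of $L'$ and $e_i$ of $L$ with $\langle e_i,e_j'\rangle=\gamma_i\delta_{ij}$ and $\gamma_i\in[0,1]$. Set $Ue_i'=e_i$. For $v=\sum v_ie_i'$ let $\xi'=\sum v_i(e_i-\gamma_ie_i')/(1+\gamma_i)$. Then $\xi'\perp L'$ and $P_L(v+\xi')=\sum v_ie_i$. Finally $|\xi'|^2\leq\sum v_i^2(1-\gamma_i^2)=|P_L^\perp v|^2$.
\end{proof}

\subsection{Tilting and packing control}

Fix $\rho\in(0,1)$ and $\lambda>0$. The next definition and lemma are a version of the dichotomy of \cite{ENV,ENV2}.

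\begin{definition}
The ball $B_r(x)$ is \emph{good} if $\mu\{z\in B_r(x):\dist(z,W)\geq\rho r\}>\lambda r^k$ for every affine $(k-1)$-plane $W$. Otherwise it is \emph{bad}.
\end{definition}

\begin{lemma}\label{lem:tilt}
\emph{A)} A bad ball $B_r(x)$ is covered by a set of measure at most $\lambda r^k$ together with at most $c(k)\rho^{1-k}$ balls of radius $2\rho r$.

\emph{B)} Suppose $B_r(x)$ is good, and $V,V'$ are affine $k$-planes with
\[
\int_{B_r(x)}\big(\dist(z,V)^2+\dist(z,V')^2\big)\,d\mu(z)\leq\lambda h^2r^{k+2}.
\]
Then, with $C=C(k,\rho)$, we have $\|P_V-P_{V'}\|\leq Ch$ and $|\pi_V(z)-\pi_{V'}(z)|\leq Ch(r+|z-x|)$ for all $z\in H$.
\end{lemma}

\begin{proof}
For A), take a plane $W$ violating the definition, and center the balls on a maximal $\rho r$-separated subset of $W\cap B_{2r}(x)$.

For B), let $G$ be the set of points of $B_r(x)$ within $hr$ of both planes. By Chebyshev's inequality $\mu(B_r(x)\setminus G)\leq\lambda r^k$. Since the ball is good, we can choose $p_0,\dots,p_k\in G$ successively, each at distance at least $\rho r$ from the affine span of its predecessors. Let $A$ be the $k$-plane they span. A unit vector parallel to $A$ has the form $\sum a_i(p_i-p_0)$ with $|a_i|\leq C/r$, so $\|P_V^\perp P_A\|\leq Ch$. As the dimensions agree, this norm equals $\|P_V-P_A\|$. Also $|\pi_V(p_0)-\pi_A(p_0)|\leq hr$. The same holds for $V'$, and B) follows.
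\end{proof}

\section{Main construction}\label{sec:stop}

Throughout this section $\mu$ is a Borel measure on $H$, $\beta=\beta_{\mu,\tau}$ with $\tau\leq M$, and $E\subset\oB_1$ is a nonempty set with radii $r_x\in[0,1]$ such that
\[
\int_{r_x}^\infty\beta(x,r)^2\,\frac{dr}{r}\leq M\qquad\text{for all }x\in E.
\]
Our goal is the following.

\begin{proposition}[Graphical approximation]\label{prop:graph}
Let $\eps,\eta\in(0,1)$. There are a set $E'\subset E$, a $k$-dimensional subspace $L$, and countably many balls $B_{\sigma_i}(y_i)$, such that
\[
\mu(E\setminus E')\leq c(k,\eta)M\eps^{-2},\qquad\sum_i\sigma_i^k\leq\eta,
\]
and
\[
|P_L^\perp(x-y)|\leq\eps\big(|x-y|+\sigma(x)+\sigma(y)+r_x+r_y\big)\qquad\text{for }x,y\in E'.
\]
Here $\sigma(x)=\sup\{\sigma_i:x\in B_{\sigma_i}(y_i)\}$, with $\sup\emptyset=0$.
\end{proposition}

\subsection{The stopping time}

Fix $\rho,\theta\in(0,10^{-3}]$ and $\lambda>0$. We assume that
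\begin{equation}\label{eq:standing}
\mu(\oB_1)>\lambda,\qquad\delta:=\sqrt{M/\lambda}\leq c_0\theta,
\end{equation}
where $c_0=c_0(k,\rho)>0$ is sufficiently small. In this section $C$ depends only on $k$ and $\rho$.

Let $s_j=10^{-j}$, and let $b_j(x)=\inf_V s_j^{-k-2}\int_{B_{100s_j}(x)}\dist(z,V)^2\,d\mu$. If $\mu(B_{s_j}(x))>10^{-k}\lambda s_j^k$, then
\begin{equation}\label{eq:b}
b_j(x)\leq C\int_{200s_j}^{2000s_j}\beta(y,r)^2\,\frac{dr}{r}\qquad\text{whenever }|y-x|\leq s_j.
\end{equation}
Indeed, the balls $B_r(y)$ contain $B_{100s_j}(x)$, and they are not affected by the truncation because $\tau\leq\delta^2\lambda$. If also $x\in E$ and $r_x\leq s_j$, then $b_j(x)\leq CM$, and we choose a minimizing plane $V_j(x)$.

Fix $x_0\in E$. By \eqref{eq:standing} the above applies to $x_0$ and $j=-1$. Put $V=V_{-1}(x_0)$ and $b_{-1}=b_{-1}(x_0)$. From now on we use this plane and this number at level $-1$ for every point. Let $L$ be the subspace parallel to $V$, let $P=P_L$, and write $B^L_r(p)$ for open balls in $L$. Set
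\[
E_*=\{x\in E:\dist(x,V)\leq\theta/2\}.
\]
A point $x\in E_*$ is \emph{active at level} $j\geq-1$ if for all $0\leq i\leq j$:
\begin{enumerate}
\item[(S1)] $r_x\leq s_i$;
\item[(S2)] $B_{s_i}(x)$ is good;
\item[(S3)] $\dist(x,V_i(x))\leq\theta s_i$;
\item[(S4)] $\|P_{V_i(x)}-P\|\leq\theta$.
\end{enumerate}
Let $Z$ be the set of points active at every level, and put $s(x)=0$ on $Z$. For other $x\in E_*$ let $s(x)=s_j$, where $j$ is the first level at which $x$ is not active. We put $x$ in $E^m$, $m=1,\dots,4$, if (S$m$) is the first condition that fails at this level.

Suppose $x\in E_*$ satisfies (S1) and (S2) at level $j\geq0$, that $y$ is active at level $i\in\{j-1,j\}$, and that $|x-y|\leq50s_i$. The good ball $B_{s_j}(x)$ lies in the balls defining $V_j(x)$ and $V_i(y)$. Lemma \ref{lem:tilt} gives, for all $z\in H$,
\begin{equation}\label{eq:tilt}
\begin{gathered}
\|P_{V_j(x)}-P_{V_i(y)}\|\leq Ch,\qquad|\pi_{V_j(x)}(z)-\pi_{V_i(y)}(z)|\leq Ch(s_j+|z-x|),\\
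\text{where}\quad h^2=\frac{b_j(x)+b_i(y)}{\lambda}\leq C\delta^2 .
\end{gathered}
\end{equation}
Taking $j=0$ and $i=-1$, we see that no point of $E^3\cup E^4$ stops at level $0$.

\begin{lemma}\label{lem:cone}
For $x,y\in E_*$ we have $|P^\perp(x-y)|\leq40\theta\max\{|x-y|,s(x),s(y)\}$. In particular,
\begin{equation}\label{eq:proj}
|P(x-y)|\geq\tfrac12|x-y|\qquad\text{if }|x-y|\geq\max\{s(x),s(y)\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $x\neq y$, and let $m$ be the maximum. If $m\geq1$, use $|P^\perp(x-y)|\leq\theta$. Otherwise take $j\geq0$ with $s_{j+1}\leq m<s_j$. Both points are active at level $j$. By (S3) and \eqref{eq:tilt}, they lie within $\theta s_j$ and $2\theta s_j$ of $V_j(x)$, respectively. By (S4), $|P^\perp(x-y)|\leq3\theta s_j+\theta|x-y|\leq40\theta m$.
\end{proof}

\subsection{Bounding the excess}

For $j\geq0$ let $X_j$ be a maximal $s_j$-separated set of points active at level $j$. By \eqref{eq:proj}, the projections of these points are $s_j/2$-separated. Define
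\[
S=b_{-1}+\sum_{j\geq0}\sum_{x\in X_j}b_j(x)s_j^k .
\]

\begin{lemma}\label{lem:S}
We have $S\leq CM$ and $S\leq C\lambda^{-1}\int J_\mu\,d\mu$. Moreover
\[
\mu(E\setminus E_*)+\mu(E^3)\leq C\theta^{-2}S .
\]
\end{lemma}

\begin{proof}
Fix $p\in L$ and consider the pairs $(j,x)$ with $x\in X_j$ and $|Px-p|<s_j/4$. There is at most one for each $j$. Given finitely many such pairs, let $(m,y)$ be the one of largest level. For any of the others, $y$ is active at level $j$ and $|P(x-y)|<s_j/2$, so $|x-y|\leq s_j$ by \eqref{eq:proj}. Since $r_y\leq s_m$, \eqref{eq:b} shows that the sum of $b_j(x)$ over these pairs is at most $CM$. Integrating over $|p|\leq2$ gives $S\leq CM$.

For the second bound, integrate \eqref{eq:b} in $y$ over $B_{s_j}(x)$ with respect to $\mu$, and sum. These balls have mass at least $10^{-k}\lambda s_j^k$. For fixed $j$ they have overlap at most $c(k)$, since the projections of their centers are separated.

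Chebyshev's inequality gives $\mu(E\setminus E_*)\leq C\theta^{-2}b_{-1}$. If $x\in E^3$ and $s(x)=s_j$, then $j\geq1$ and $x\in B_{s_{j-1}}(y)$ for some $y\in X_{j-1}$. By \eqref{eq:tilt}, $\dist(x,V_{j-1}(y))\geq\theta s_j/2$. The points of $B_{s_{j-1}}(y)$ with this property have mass at most $C\theta^{-2}b_{j-1}(y)s_{j-1}^k$. Now sum over $j$ and $y$.
\end{proof}

\subsection{The approximating graph}

\begin{lemma}\label{lem:u}
There is a $1$-Lipschitz map $u:L\to L^\perp$ whose graph contains $Z$, such that $\int_L|\nabla u|^2\leq CS/\lambda$, and
\begin{equation}\label{eq:tilted}
\int_{B^L_{s(x)/4}(Px)}|\nabla u|^2\geq\frac{\theta^2s(x)^k}{c(k)}\qquad\text{for }x\in E^4 .
\end{equation}
\end{lemma}

\begin{proof}
If $x$ is active at level $j$, then $V_j(x)$ is the graph of an affine map $\ell_{j,x}:L\to L^\perp$, and $\|P_{V_j(x)}-P\|\leq\|\nabla\ell_{j,x}\|\leq2\theta$. At level $-1$ this is a constant map $\ell_{-1}$. Suppose $j\geq0$, $y$ is active at level $i\in\{j-1,j\}$, and $|P(x-y)|\leq6s_i$. Then $|x-y|\leq12s_i$ by \eqref{eq:proj}, and \eqref{eq:tilt} gives
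\begin{equation}\label{eq:affine}
s_j^{-1}|\ell_{j,x}-\ell_{i,y}|+|\nabla\ell_{j,x}-\nabla\ell_{i,y}|\leq Ch\qquad\text{on }B^L_{3s_j}(Px).
\end{equation}

For $j\geq0$ choose smooth functions $\phi_{j,x}\geq0$, $x\in X_j$, supported in $B^L_{3s_j}(Px)$, with $|\nabla^m\phi_{j,x}|\leq c(k)s_j^{-m}$ for $m\leq2$, and with $\sum_x\phi_{j,x}=1$ on $\bigcup_xB^L_{2s_j}(Px)$. At level $-1$ use the single function $1$. Define
\[
u_{-1}=\ell_{-1},\qquad u_j=u_{j-1}+w_j,\qquad w_j=\sum_{x\in X_j}\phi_{j,x}(\ell_{j,x}-u_{j-1}).
\]
If $y$ is active at level $j$, then $u_j=\sum_x\phi_{j,x}\ell_{j,x}$ on $B^L_{s_j}(Py)$. Hence by \eqref{eq:affine},
\begin{equation}\label{eq:uj}
s_j^{-1}|u_j-\ell_{j,y}|+|\nabla u_j-\nabla\ell_{j,y}|\leq C\delta\qquad\text{on }B^L_{s_j}(Py).
\end{equation}
Every $x\in X_j$ is active at level $j-1$, and $3s_j<s_{j-1}$. Therefore
\[
w_j=\sum_{x,y}\phi_{j,x}\,\phi_{j-1,y}\,(\ell_{j,x}-\ell_{j-1,y}).
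\]
Each $x$, and each $y$, occurs in at most $c(k)$ nonzero terms. So \eqref{eq:affine} shows that $m_j=s_j^{-1}|w_j|+|\nabla w_j|+s_j|\nabla^2w_j|$ satisfies
\[
m_j\leq C\delta,\qquad\sum_j\|m_j\|_{L^2}^2\leq CS/\lambda .
\]
For $i\leq j$, integration by parts gives
\[
\Big|\int\langle\nabla w_i,\nabla w_j\rangle\Big|=\Big|\int\langle\Delta w_i,w_j\rangle\Big|\leq C\,10^{i-j}\|m_i\|_{L^2}\|m_j\|_{L^2}.
\]
Summing, we get $\int|\nabla u_n|^2\leq CS/\lambda$ for every $n$.

Given $p$ and $n$, let $j\leq n$ be the last index for which $p$ is in the support of $w_j$; if there is none then $\nabla u_n(p)=0$. By \eqref{eq:uj} at level $j-1$, we have $\|\nabla u_n(p)\|\leq\|\nabla u_{j-1}(p)\|+C\delta\leq3\theta$. Thus the $u_n$ converge uniformly to a $1$-Lipschitz map $u$, and $\int|\nabla u|^2\leq CS/\lambda$ by lower semicontinuity. Moreover
\begin{equation}\label{eq:uclose}
|u-\ell_{j,y}|\leq C\delta s_j\quad\text{on }B^L_{s_j}(Py),\quad\text{if $y$ is active at level $j$}.
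\end{equation}
Together with (S3), this shows that $Z$ lies on the graph of $u$.

Finally let $x\in E^4$ and $s(x)=s_j$. Since (S4) fails at level $j$, \eqref{eq:tilt} gives $\|\nabla\ell_{j-1,x}\|\geq\theta-C\delta$. By \eqref{eq:uclose} and the divergence theorem, the mean of $\nabla u$ over $B^L_{s_j/4}(Px)$ differs from $\nabla\ell_{j-1,x}$ by at most $C\delta$. So this mean has norm at least $\theta/2$, which implies \eqref{eq:tilted}.
\end{proof}

\subsection{Packing estimate}

For $m=2,4$ we select a set $Y^m\subset E^m$. For $j=0,1,\dots$ in turn, add a maximal $s_j$-separated set of points $x\in E^m$ which have $s(x)=s_j$ and lie in no ball $B_{s(y)}(y)$ with $y$ selected at an earlier level. Then every $x\in E^m$ lies in a ball $B_{s(y)}(y)$ with $y\in Y^m$ and $s(y)\geq s(x)$. By \eqref{eq:proj}, the disks $B^L_{s(y)/4}(Py)$, $y\in Y^m$, are disjoint. Comparing volumes for $m=2$, and using Lemma \ref{lem:u} for $m=4$, we obtain
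\begin{equation}\label{eq:pack}
\sum_{y\in Y^2}s(y)^k\leq5^k,\qquad\sum_{y\in Y^4}s(y)^k\leq\frac{CS}{\lambda\theta^2}\leq\frac{C\delta^2}{\theta^2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:graph}]
Choose $\rho=\rho(k,\eta)$ small, put $\theta=\rho\eps/40$, and choose $\lambda$ so that $\delta/\theta$ is a small constant depending on $k,\rho,\eta$. Then $\lambda=c(k,\eta)M\eps^{-2}$. If $\mu(\oB_1)\leq\lambda$ we take $E'=\emptyset$, so assume \eqref{eq:standing}.

Apply Lemma \ref{lem:tilt} A) to each bad ball $B_{s(y)}(y)$, $y\in Y^2$. Our family consists of the resulting balls of radius $2\rho s(y)$, and of the balls $B_{s(y)}(y)$, $y\in Y^4$. By \eqref{eq:pack}, $\sum\sigma_i^k\leq c(k)\rho+C\delta^2/\theta^2\leq\eta$. Obtain $E'$ from $E_*$ by removing $E^3$ and the sets of small measure given by Lemma \ref{lem:tilt} A). By Lemma \ref{lem:S}, $\mu(E\setminus E')\leq C\theta^{-2}M+5^k\lambda$. For $x\in E'$ we have $s(x)\leq r_x$ if $x\in Z\cup E^1$, and $s(x)\leq\sigma(x)/\rho$ otherwise. Lemma \ref{lem:cone} completes the proof.
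\end{proof}

\section{Unfolding layered sets}\label{sec:unfold}

This section involves no measure. Fix the constants
\[
N=19^k,\qquad C_1=12\cdot4^N,\qquad\kappa=1/C_1<10^{-3},
\]
and write $\eps_t=2^{-t}\eps$.

\begin{definition}
A set $K\subset\oB_1$ is \emph{$\eps$-layered} if there are $\kappa$-Lipschitz functions $d_t:K\to[0,\infty)$, $t=0,1,\dots$, with $d_0\equiv5$ and $d_{t+1}\leq\kappa d_t$, such that the following holds. For every $t$ and every $z\in K$ with $d_t(z)>0$, there is a $k$-dimensional subspace $L$ with
\begin{equation}\label{eq:layer}
|P_L^\perp(x-y)|\leq\eps_t\big(|x-y|+d_{t+1}(x)\big)\qquad\text{for all }x,y\in K\cap B_{10d_t(z)}(z).
\end{equation}
\end{definition}

Subsets of $\eps$-layered sets are $\eps$-layered.

\begin{theorem}[Unfolding]\label{thm:unfold}
If $K$ is $\eps$-layered and $\eps\leq1/c(k)$, then for every ball, $K\cap\oB_R(q)$ is contained in a $(1+c(k)\eps)$-Lipschitz image of $\oB^k_R$.
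\end{theorem}

\subsection{Reductions}

It suffices to treat $\oB_R(q)=\oB_1$. This is clear if $R\geq1$. If $R<1$, pick $z\in K'=K\cap\oB_R(q)$, and let $t$ be the last index with $d_t(z)\geq R$. Then $K'\subset B_{10d_t(z)}(z)$, and $d_{t+1}\leq5R$ on $K'$. The functions $5R,\kappa d_{t+1},\kappa d_{t+2},\dots$ show that $K'$, rescaled to the unit ball, is $(\eps/\kappa)$-layered.

Next, it suffices to find a map
\begin{equation}\label{eq:g}
g:K\to\oB^k_{1+c(k)\eps}\qquad\text{with}\qquad|g(x)-g(y)|\geq(1-c(k)\eps)|x-y| .
\end{equation}
We can then extend $g^{-1}$ by Kirszbraun's theorem and precompose with a dilation. By Tychonoff's theorem we may assume that $K$ is finite. For large $t$, the function $d_t$ is then smaller than all distances between distinct points of $K$. After doubling $\eps$, we may therefore assume that $d_t\equiv0$ for all large $t$.

\subsection{The construction}

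For each $t$, choose a maximal subset of $\{z\in K:d_t(z)>0\}$ in which distinct points satisfy $|z-z'|\geq\frac12\max\{d_t(z),d_t(z')\}$. Each chosen point $z$ gives a ball $B=B_{d_t(z)}(z)$ \emph{of generation $t$}. To it we attach a subspace $L_B$ as in \eqref{eq:layer}, the plane $V_B=z+L_B$, and the projection $P_B=P_{L_B}$. There is exactly one ball of generation $0$. For $x\in K$ we have the following.
\begin{enumerate}
\item[(i)] If $d_t(x)>0$, then $x\in\frac35B$ for some $B$ of generation $t$.
\item[(ii)] If $x\in2B$, where $B$ has generation $t$ and radius $r$, then $r/1.01\leq d_t(x)\leq1.01r$.
\item[(iii)] There are at most $N$ balls $B$ of generation $t$ with $x\in2B$.
\end{enumerate}
Properties (i) and (ii) follow from maximality and the Lipschitz bound on $d_t$. The centers of the balls in (iii) lie in $B_{3d_t(x)}(x)$. By \eqref{eq:layer} at the point $x$, their projections to a $k$-plane are $d_t(x)/3$-separated, and (iii) follows by comparing volumes.

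We will fix a large constant $\Lambda=\Lambda(k)$, and then take $\eps$ so small that $C_1(1+\Lambda)\eps\leq1/10$. In the rest of this section, $C$ depends only on $k$, and \emph{not on $\Lambda$}.

We process the balls one at a time, in order of decreasing generation, and in any order within a generation. At each moment, every $x\in K$ has a \emph{position} $\hat x\in H$, and may have a \emph{label}, which is one of the balls. Initially $\hat x=x$ and there are no labels. A point with label $B'$ will always satisfy $\hat x\in V_{B'}$.

Suppose the ball being processed is $B=B_r(z)$, of generation $t$, and put $a=\Lambda\eps_t$. We say that $B$ \emph{captures} $x$ if $\hat x\in B$. Points which are not captured are left alone. A captured point is moved twice.

\emph{Flattening.} If $x$ has no label, let $\tilde x=\pi_{V_B}(x)$. If $x$ has a label $B'$ with center $z'$, let
\[
\tilde x=\pi_{V_B}(z')+U(\hat x-z'),
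\]
where $U:L_{B'}\to L_B$ is the isometry of Lemma \ref{lem:rotate}, chosen once for the pair $B',B$.

\emph{Shrinking.} The new position of $x$ is $z+(1-a)(\tilde x-z)\in V_B$, and its new label is $B$.

By Lemma \ref{lem:rotate},
\begin{equation}\label{eq:xi}
\begin{gathered}
\tilde x=\pi_{V_B}(\hat x+\xi_x')=\hat x+\xi_x'+\xi_x,\\
\xi_x\perp L_B,\qquad\xi_x'\perp L_{B'},\qquad|\xi_x'|\leq|P_B^\perp(\hat x-z')| ,
\end{gathered}
\end{equation}
where $\xi_x'=0$ if $x$ has no label.

\subsection{Position control}

Let $\varrho_x$ be the radius of the current label of $x$, with $\varrho_x=0$ if there is none. The point of the next lemma is that \eqref{eq:normal} does not involve $\Lambda$: shrinking moves points along chords of $K$, which are almost parallel to $L_B$.

\begin{lemma}\label{lem:position}
Just before a ball $B=B_r(z)$ of generation $t$ is processed, the following hold for every $x\in K$. If $x$ has a label $B'$, then $B'$ has generation $t$ or $t+1$, and $x\in2B'$. In all cases
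\begin{equation}\label{eq:crude}
d_{t+1}(x)\leq2\varrho_x,\qquad|\hat x-x|\leq C\Lambda\eps_t\varrho_x .
\end{equation}
If $B$ captures $x$, then $x\in2B$ and
\begin{equation}\label{eq:normal}
|P_B^\perp(\hat x-x)|+|\xi_x'|\leq C\eps_t\varrho_x,\qquad|\xi_x|\leq C\eps_tr .
\end{equation}
At the end of the process every point is labeled by the ball of generation $0$, and $|\hat x-x|\leq C\Lambda\eps$.
\end{lemma}

\begin{proof}
Let $\bar x$ be the point obtained from $x$ by applying only the homotheties $p\mapsto z+(1-a)(p-z)$ of the balls which have captured $x$. It is a convex combination of $x$ and the centers of these balls. Put $e=|\hat x-\bar x|$. We prove by induction over the steps that, whenever $x$ has a label $B'$ of generation $t'$,
\begin{equation}\label{eq:ind}
x\in2B',\qquad e\leq C_1\eps_{t'}\varrho_x,\qquad|\bar x-x|\leq C_1\Lambda\eps_{t'}\varrho_x .
\end{equation}

Assume this has held so far, and that $B$ is about to be processed. By (ii), $\varrho_x\leq1.01d_t(x)$, and by our choice of $\eps$, $|\hat x-x|\leq\varrho_x/10$. It follows that $B$ captures $x$ if $x\in\frac35B$, and captures $x$ only if $x\in2B$. The same was true at earlier steps. So by (i) and (ii), a point was captured in an earlier generation $s>t$ if and only if $d_s(x)>0$. Hence all labels have generation $t$ or $t+1$, and \eqref{eq:crude} holds.

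Now let $B$ capture $x$. The centers of the balls which captured $x$ earlier lie within $3\varrho_x$ of $x$, and thus in $K\cap10B$. By \eqref{eq:layer} and \eqref{eq:crude}, each such center $y$ satisfies $|P_B^\perp(y-x)|\leq5\eps_t\varrho_x$. By convexity so does $y=\bar x$. Using \eqref{eq:xi} we get
\begin{equation}\label{eq:heights}
|P_B^\perp(\hat x-x)|\leq e+5\eps_t\varrho_x,\qquad|\xi_x'|\leq e+10\eps_t\varrho_x .
\end{equation}
Also $|P_B^\perp(x-z)|\leq3\eps_tr$ by \eqref{eq:layer}, and $\xi_x=-P_B^\perp(\hat x+\xi_x'-z)$. Therefore
\begin{equation}\label{eq:move}
|\xi_x|+|\xi_x'|\leq3e+30\eps_td_t(x).
\end{equation}
Together with \eqref{eq:ind}, the estimates \eqref{eq:heights} and \eqref{eq:move} give \eqref{eq:normal}.

By \eqref{eq:move}, each capture in generation $t$ multiplies $e+10\eps_td_t(x)$ by at most $4$. By (iii) there are at most $N$ such captures. At the start of generation $t$ we had $e\leq C_1\eps_{t+1}\cdot1.01\kappa d_t(x)\leq\eps_td_t(x)$. So after the present step
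\[
e\leq11\cdot4^N\eps_td_t(x)\leq C_1\eps_tr .
\]
A capture in generation $s\geq t$ increases $|\bar x-x|$ by at most $3\Lambda\eps_sr$. So after the present step $|\bar x-x|\leq6N\Lambda\eps_tr\leq C_1\Lambda\eps_tr$. This proves \eqref{eq:ind}. The last assertion of the lemma follows, since $d_0>0$.
\end{proof}

We record a consequence, again at the moment just before a ball of generation $t$ is processed. Let $x,y\in K$. Let $B''$ be a ball of generation at least $t$ and radius $r''$, with $x\in2B''$. If $\zeta\perp L_{B''}$ and $|\zeta|\leq C\eps_tr''$, then
\begin{equation}\label{eq:inner}
|\langle\zeta,\hat x-\hat y\rangle|\leq C\eps_t|x-y|^2+C\Lambda\eps_t^2\,r''(r''+\varrho_x+\varrho_y).
\end{equation}
Indeed, if $|x-y|\leq r''$ then $|\langle\zeta,x-y\rangle|\leq C\eps_t^2(r'')^2$ by \eqref{eq:layer}. If $|x-y|>r''$ then $|\langle\zeta,x-y\rangle|\leq C\eps_t|x-y|^2$. By \eqref{eq:crude}, replacing $x-y$ with $\hat x-\hat y$ costs at most $C\Lambda\eps_t^2r''(\varrho_x+\varrho_y)$.

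\subsection{Distance control}

Fix distinct points $x,y\in K$. At each moment define a \emph{reserve} $G$ as follows. If $x$ and $y$ have the same label, or if neither has one, let $G=0$. Otherwise let $B_*$ be the most recently assigned of their labels, with radius $r_*$ and generation $t_*$, and let $G=\frac14\Lambda^2\eps_{t_*}^2r_*^2$. Put
\[
D=|\hat x-\hat y|^2,\qquad\Psi=D-G .
\]

\begin{lemma}\label{lem:distance}
Let $\Lambda=\Lambda(k)$ be sufficiently large. If a ball $B=B_r(z)$ of generation $t$ captures $x$ or $y$, then the new value of $\Psi$ satisfies
\[
\Psi_{\rm new}\geq(1-a)^2\Psi-C\eps_t|x-y|^2 .
\]
\end{lemma}

\begin{proof}
\emph{Case 1: exactly one of the points, say $x$, is captured.} By (ii) we have $\varrho_x\leq2r$ and $\varrho_y\leq1.01d_t(y)\leq2r+|x-y|$. Apply \eqref{eq:inner} to $\xi_x$ with $B''=B$, and to $\xi_x'$ with $B''$ the label of $x$. Since $\Lambda\eps_t\leq1$, we find
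\[
|\tilde x-\hat y|^2\geq D-C\eps_t|x-y|^2-C\Lambda\eps_t^2r^2 .
\]
Now use the identity
\[
|(1-a)p-q|^2=(1-a)|p-q|^2+a|q|^2-a(1-a)|p|^2
\]
with $p=\tilde x-z$ and $q=\hat y-z$. We have $|q|\geq r$, since $y$ is not captured. By \eqref{eq:normal}, $|p|^2\leq(1+C\eps_t)r^2\leq(1+a/2)r^2$ for large $\Lambda$. So the last two terms of the identity add up to at least $\frac12a^2r^2=\frac12\Lambda^2\eps_t^2r^2$. For large $\Lambda$ we conclude that
\[
D_{\rm new}\geq(1-a)D-C\eps_t|x-y|^2+\tfrac14\Lambda^2\eps_t^2r^2 .
\]
The last term is $G_{\rm new}$, and $(1-a)D\geq(1-a)^2\Psi$.

\emph{Case 2: both points are captured, and they have the same label.} They are flattened by the same isometry. So $D_{\rm new}=(1-a)^2D$ and $G=G_{\rm new}=0$.

\emph{Case 3: both points are captured, and they have no common label.} Here $G_{\rm new}=0$. Let $\varrho=\max\{\varrho_x,\varrho_y\}$. By \eqref{eq:xi}, $\tilde x-\tilde y=P_Bv$, where $v=\hat x-\hat y+\xi_x'-\xi_y'$. Applying \eqref{eq:inner} to $\xi_x'$ and $\xi_y'$ gives
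\[
|v|^2\geq D-C\eps_t|x-y|^2-C\Lambda\eps_t^2\varrho^2 .
\]
By \eqref{eq:layer}, \eqref{eq:crude} and \eqref{eq:normal}, $|P_B^\perp v|\leq C\eps_t(|x-y|+\varrho)$. Hence
\begin{equation}\label{eq:case3}
|\tilde x-\tilde y|^2\geq D-C\eps_t|x-y|^2-C\Lambda\eps_t^2\varrho^2 .
\end{equation}
If neither point has a label, then $\varrho=0$ and we are done. Otherwise suppose that $B_*$ is the label of $x$. The label of $y$, if any, has generation at least $t_*$, so $\varrho_y\leq1.01d_{t_*}(y)$. Thus $\varrho\leq2r_*+|x-y|$. Since $t_*\leq t+1$, we have $G\geq\frac1{16}\Lambda^2\eps_t^2r_*^2$. For large $\Lambda$ it follows that $C\Lambda\eps_t^2\varrho^2\leq G+C\eps_t|x-y|^2$. So \eqref{eq:case3} gives $|\tilde x-\tilde y|^2\geq\Psi-C\eps_t|x-y|^2$, and it remains to multiply by $(1-a)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unfold}]
Initially $\Psi=|x-y|^2$. It changes only when $x$ or $y$ is captured, which happens at most $2N$ times in each generation. Since $\sum_t\eps_t=2\eps$, Lemma \ref{lem:distance} shows that at the end of the process
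\[
|\hat x-\hat y|^2\geq\Psi\geq(1-c(k)\eps)|x-y|^2 .
\]
By Lemma \ref{lem:position}, all final positions lie in the plane $V_{B_0}$ of the ball $B_0$ of generation $0$, and satisfy $|\hat x|\leq1+c(k)\eps$. Identifying $L_{B_0}$ with $\R^k$, the map $g(x)=P_{B_0}\hat x$ satisfies \eqref{eq:g}.
\end{proof}

\section{Finishing the proof}\label{sec:finish}

We now prove Theorem \ref{thm:main}. It is enough to do so for $\eps\leq1/c(k)$, and with Lipschitz constant $1+c(k)\eps\leq 2$ in place of $1+\eps$. The stated form follows on replacing $\eps$ by $\eps/c(k)$.

\subsection{Building the layers}

Fix a small $\eta=\eta(k)$. Let $E_0$ be the set of $x\in\cC$ at which the integral in \eqref{eq:hyp} is at most $M$, and let $d_0\equiv5$. We construct sets $E_0\supset E_1\supset\cdots$ and $\kappa$-Lipschitz functions $d_t:H\to[0,\infty)$. Given $E_t$ and $d_t$, put
\[
A_t=\{x\in E_t:d_t(x)>0,\ r_x\leq60d_t(x)\}.
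\]
Let $\cW_t$ be a maximal subset of $A_t$ in which distinct points satisfy $|w-w'|\geq\max\{d_t(w),d_t(w')\}$. We will show inductively that
\begin{equation}\label{eq:content}
\sum_{w\in\cW_t}d_t(w)^k\leq5^k8^{-t}.
\end{equation}
This holds for $t=0$, since $\cW_0$ has at most one point.

For each $w\in\cW_t$, apply Proposition \ref{prop:graph} at scale $\oB_{100d_t(w)}(w)$ to the set $A_t\cap B_{20d_t(w)}(w)$, with parameters $\eps_t$ and $\eta$. The radii $r_x$ on this set are at most $100d_t(w)$, as required. Obtain $E_{t+1}$ from $E_t$ by removing all the discarded sets. By \eqref{eq:content},
\begin{equation}\label{eq:loss}
\mu(E_t\setminus E_{t+1})\leq c(k)M\eps_t^{-2}\,8^{-t}=c(k)2^{-t}M\eps^{-2}.
\end{equation}
Let $\{B_{\sigma_i}(y_i)\}$ be the family of all the balls produced. We keep only those which meet the set to which the proposition was applied. Then
\begin{equation}\label{eq:sigma}
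\sum_i\sigma_i^k\leq100^k\eta\sum_{w\in\cW_t}d_t(w)^k .
\end{equation}
A ball produced by $w$ has $\sigma_i\leq100\eta^{1/k}d_t(w)$. For small $\eta$ it follows that $|y_i-w|\leq21d_t(w)$ and $2\sigma_i\leq\kappa d_t(y_i)$. Define
\[
d_{t+1}(x)=\sup_i\big(2\sigma_i-\kappa|x-y_i|\big)_+ .
\]
This function is $\kappa$-Lipschitz, and it is at least $\sigma_i$ on $B_{\sigma_i}(y_i)$. Since $2\sigma_i-\kappa|x-y_i|\leq\kappa(d_t(y_i)-|x-y_i|)\leq\kappa d_t(x)$, we have $d_{t+1}\leq\kappa d_t$. In particular $A_{t+1}\subset A_t\cap E_{t+1}$.

If $z\in A_t$, then by maximality $B_{10d_t(z)}(z)\subset B_{20d_t(w)}(w)$ for some $w\in\cW_t$. So there is a subspace $L$ such that
\begin{equation}\label{eq:flat}
|P_L^\perp(x-y)|\leq\eps_t\big(|x-y|+d_{t+1}(x)+d_{t+1}(y)+r_x+r_y\big)
\end{equation}
for all $x,y\in A_t\cap E_{t+1}\cap B_{10d_t(z)}(z)$.

It remains to prove \eqref{eq:content} for $t+1$. Assign each $z\in\cW_{t+1}$ to an index $i$ with $d_{t+1}(z)\leq2(2\sigma_i-\kappa|z-y_i|)$. Then
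\[
d_{t+1}(z)\leq4\sigma_i,\qquad|z-y_i|\leq2\sigma_i/\kappa\leq d_t(y_i).
\]
So if $z$ is assigned to $i$, all the points assigned to $i$ lie in $B_{10d_t(z)}(z)$, and \eqref{eq:flat} applies to them with one subspace $L$. For two distinct such points, the right side of \eqref{eq:flat} is at most $123\eps_t|x-y|\leq\frac12|x-y|$. Hence the disks in $L$ with centers $P_Lx$ and radii $d_{t+1}(x)/4$, for $x$ assigned to $i$, are disjoint. They lie in a disk of radius $3\sigma_i/\kappa$. Therefore
\[
\sum_{z\in\cW_{t+1}}d_{t+1}(z)^k\leq(12/\kappa)^k\sum_i\sigma_i^k .
\]
By \eqref{eq:sigma}, the induction closes provided $(1200/\kappa)^k\eta\leq1/8$.

Put $E_\infty=\bigcap_tE_t$. By \eqref{eq:hyp} and \eqref{eq:loss},
\begin{equation}\label{eq:Einf}
\mu(H\setminus E_\infty)\leq c(k)M\eps^{-2}+\Gamma .
\end{equation}

\subsection{Measure and packing decomposition}

\begin{lemma}\label{lem:sep}
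Let $K\subset E_\infty$, and let $s_x\geq r_x$ be numbers with $|x-y|\geq(s_x+s_y)/5$ for all distinct $x,y\in K$. Then for every ball, $\overline K\cap\oB_R(q)$ lies in a $(1+c(k)\eps)$-Lipschitz image of $\oB^k_R$, and
\[
\sum_{x\in K\cap\oB_R(q),\ s_x\leq2R}s_x^k\leq(12R)^k .
\]
\end{lemma}

\begin{proof}
We check that $K$ is $7\eps$-layered. Let $z\in K$ with $d_t(z)>0$. If $K\cap B_{10d_t(z)}(z)=\{z\}$ there is nothing to prove. Otherwise, separation shows that every point $x$ of this set, including $z$, has $r_x\leq50d_t(z)\leq60d_t(x)$. So all these points belong to $A_t$, and \eqref{eq:flat} applies. For $x\neq y$ its right side is at most $7\eps_t(|x-y|+d_{t+1}(x))$, as required.

Apply Theorem \ref{thm:unfold} to the ball $\oB_{(1+\eps)R}(q)$ and precompose with a dilation. We get a $(1+c(k)\eps)$-Lipschitz map on $\oB^k_R$. Its image is compact, so it contains $\overline K\cap\oB_R(q)$. Choose a preimage of each $x$ in the sum. Since the map is $2$-Lipschitz, the open disks of radius $s_x/10$ about these preimages are disjoint. They lie in $\oB^k_{6R/5}$, which gives the last assertion.
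\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F$ be the set of $x\in E_\infty$ for which there is a positive $s_x\in[r_x,2]$ with $\mu(B_{s_x}(x))<M\eps^{-2}s_x^k$. By the $5r$-covering lemma there is $K\subset F$ such that the balls $B_{s_x/5}(x)$, $x\in K$, are disjoint and the balls $B_{s_x}(x)$, $x\in K$, cover $F$. Lemma \ref{lem:sep} gives $\mu(F)\leq12^kM\eps^{-2}$.

Apply the covering lemma again, to the balls $B_{r_x/5}(x)$ with $x\in E_\infty\setminus F$ and $r_x>0$. Let $\cC'_+$ be the set of selected centers, and put
\[
\cC'_0=(E_\infty\setminus F)\setminus\bigcup_{x\in\cC'_+}B_{r_x}(x),\qquad\cC'=\cC'_+\cup\cC'_0 .
\]
Then $r_x=0$ on $\cC'_0$, and $|x-y|\geq(r_x+r_y)/5$ for distinct $x,y\in\cC'$. Lemma \ref{lem:sep}, with $s_x=r_x$, gives A) and the bound on the sum in D). The Hausdorff measure bound in D) follows from A). Since $B_{r_x}(\cC')\supset E_\infty\setminus F$, B) follows from \eqref{eq:Einf}. Finally C) holds because $\cC'\cap F=\emptyset$.
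\end{proof}

\section{Remaining Theorems}\label{sec:mass}

When $\nu\leq\haus^k$, a bad ball carries less mass than the hole it leaves in the projection of the graph. This is what produces the constant $\omega_k$.

\begin{proof}[Proof of Theorem \ref{thm:mass}]
Suppose that $J_\nu\leq M$ almost everywhere. Apply Theorem \ref{thm:intro1} with $\eps=1$ to $\nu\llcorner\oB_r(q)$, at scale $\oB_r(q)$. Since $\nu\leq\haus^k$, this gives
\begin{equation}\label{eq:upper}
\nu(\oB_r(q))\leq c(k)(1+M)r^k\qquad\text{for all balls}.
\end{equation}

Assume first that $J_\nu\leq M_0$ almost everywhere, where $M_0=M_0(k)\leq1$ is a small constant. By \eqref{eq:upper} and Lemma \ref{lem:tilt} A), we can fix $\rho$ and $\lambda\leq\omega_k$, depending only on $k$, so that every bad ball of radius $r$ has mass at most $\omega_k(r/8)^k$. Let $\theta=10^{-3}$, and take $M_0\leq\lambda c_0^2\theta^2$. We may assume $\nu(H)>\lambda$, so that \eqref{eq:standing} holds. Run the construction of Section \ref{sec:stop} with $E=\oB_1\cap\{J_\nu\leq M_0\}$, $r_x\equiv0$ and $\tau=0$. Then $E^1=\emptyset$. By Lemma \ref{lem:S}, \eqref{eq:pack} and \eqref{eq:upper}, the sets $E\setminus E_*$, $E^3$ and $E^4$ have total mass at most $c(k)S$. Hence
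\[
\nu(H)\leq c(k)S+\sum_{y\in Y^2}\omega_k\Big(\frac{s(y)}8\Big)^k+\haus^k(Z'),\qquad\text{where } Z'=Z\setminus\bigcup_{y\in Y^2}B_{s(y)}(y).
\]
By \eqref{eq:proj}, $P(Z')$ is contained in
\[
\Omega=\{p\in L:|p|\leq1\}\setminus\bigcup_{y\in Y^2}B^L_{s(y)/4}(Py).
\]
The removed disks are disjoint. Each has its center in the closed unit disk, so its intersection with the unit disk contains a disk of radius $s(y)/8$. By the area formula and Lemma \ref{lem:u},
\[
\haus^k(Z')\leq\int_\Omega\big(1+c(k)|\nabla u|^2\big)\leq\omega_k-\sum_{y\in Y^2}\omega_k\Big(\frac{s(y)}8\Big)^k+c(k)S .
\]
The two sums cancel, and Lemma \ref{lem:S} gives $\nu(H)\leq\omega_k+c(k)\int J_\nu\,d\nu$.

For general $\nu$, apply this to the restriction of $\nu$ to $\{J_\nu\leq M_0\}$, and add $\nu\{J_\nu>M_0\}\leq M_0^{-1}\int J_\nu\,d\nu$. This proves the first inequality. For the second, let $M=\|J_\nu\|_{L^\infty(\nu)}$. If $M\leq1$, then $\int J_\nu\,d\nu\leq c(k)M$ by \eqref{eq:upper}. If $M\geq1$, then \eqref{eq:upper} alone suffices.
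\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro2}]
By Theorem \ref{thm:intro1} with $\eps=1$, after discarding mass $c(k)M+\Gamma$ we may assume that $J_\mu\leq M$ almost everywhere, and that $\mu$ is carried by a compact rectifiable set $\Sigma\subset\oB_1$ with $\haus^k(\Sigma)\leq2^k\omega_k$. Let $b_i=2^iM$ for $i\geq0$. The Hahn decompositions of $\mu-b_i\haus^k\llcorner\Sigma$ give Borel sets $\Sigma\supset F_0\supset F_1\supset\cdots$ with $\mu\geq b_i\haus^k$ on $F_i$ and $\mu\leq b_i\haus^k$ on $\Sigma\setminus F_i$. The measure
\[
\nu_i=\haus^k\llcorner F_i+b_i^{-1}\mu\llcorner(\Sigma\setminus F_i)
\]
is bounded by both $\haus^k$ and $\mu/b_i$. So $J_{\nu_i}\leq M/b_i$ holds $\nu_i$-almost everywhere, and Theorem \ref{thm:mass} gives
\begin{equation}\label{eq:hahn}
\mu(\Sigma\setminus F_i)+b_i\big(\haus^k(F_i)-\omega_k\big)\leq c(k)M .
\end{equation}

If $\haus^k(F_0)\leq\omega_k$, take $\cK=F_0$; then $\mu(\Sigma\setminus\cK)\leq M\haus^k(\Sigma)$. If $\haus^k(F_i)>\omega_k$ for all $i$, take $\cK=\bigcap_iF_i$ and let $i\to\infty$ in \eqref{eq:hahn}. In the remaining case, $\haus^k(F_i)>\omega_k\geq\haus^k(F_{i+1})$ for some $i$. Since $\haus^k\llcorner\Sigma$ has no atoms, there is a Borel set $\cK$ with $F_{i+1}\subset\cK\subset F_i$ and $\haus^k(\cK)=\omega_k$. By \eqref{eq:hahn},
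\[
\mu(\Sigma\setminus\cK)\leq\mu(\Sigma\setminus F_i)+2b_i\big(\haus^k(F_i)-\omega_k\big)\leq c(k)M .\qedhere
\]
\end{proof}

\begin{remark}
We do not know whether the set in Theorem \ref{thm:intro2} can be chosen so that $\haus^k(\cK\cap B_r(x))\leq\omega_kr^k$ for all balls simultaneously. Theorem \ref{thm:main} gives this with an extra factor $(1+\eps)^k$, at the cost of mass $c(k)M/\eps^2$.
\end{remark}

\end{document}
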